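# The normalization of a prime quotient of a solvable enveloping algebra and the coadjoint structure of its center

Claude

*Autonomous unpublished manuscript*

**Abstract:** Let $\mathfrak g$ be a complex solvable Lie algebra. The orbit method attaches to each prime quotient $A$ of $U(\mathfrak g)$ an invariant subvariety $V\subset\mathfrak g^*$. We show that $A$ has a largest finite birational extension $\widetilde A$. It is a maximal order, and its center and semicenter are the rings of invariants and semi-invariants on the normalization of $V$. For $V=\mathfrak g^*$ this is the solvable case of the theorems of Duflo and Rentschler–Vergne. It follows that every normal $V$ has a formal quantization for which the Duflo isomorphism holds, and that $\operatorname{gr}A=\mathbb C[V]$ when $V$ is a normal cone. For the nilradical $\mathfrak n$ of a Borel subalgebra one obtains a form of the Joseph–Kostant theorem for every Borel orbit in $\mathfrak n^*$. An example shows that normalization cannot be omitted.

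**MSC (2020) subject codes:** 17B35, 17B08, 17B30, 16H10, 53D55.

## 0. Introduction

**0.1.** Let $B=HN$ be a Borel subgroup of a complex semisimple group and let $\mathfrak n=\operatorname{Lie}N$. Kostant [K] determines $\operatorname{cent}U(\mathfrak n)$ from the open $B$-orbit in $\mathfrak n^*$ and the prime polynomials vanishing on its boundary (see also [J]). This is possible because the center is isomorphic to the ring of coadjoint invariants. Every other $B$-orbit defines a proper prime quotient of $U(\mathfrak n)$, to which that isomorphism does not apply. We find the statement that replaces it, for all prime quotients of all solvable enveloping algebras.

Let $\mathfrak g$ be a finite-dimensional complex solvable Lie algebra and put $U=U(\mathfrak g)$. Let $G$ be the smallest algebraic subgroup of $\operatorname{Aut}\mathfrak g$ whose Lie algebra contains $\operatorname{ad}\mathfrak g$. The Dixmier map gives a bijection $V\mapsto I(V)$ from the irreducible closed $G$-stable subsets of $\mathfrak g^*$ to the prime ideals of $U$ (see §1.2). Fix $V$, let $\widetilde V$ be its normalization, and put
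$$A=U/I(V),\qquad Q=\operatorname{Fract}A.$$
If $\mathfrak g$ acts by derivations on an algebra $C$, a *semi-invariant* is a common eigenvector for $\mathfrak g$. We write $\operatorname{Sy}C$ for the span of the semi-invariants. When the action is by commutators, this is the *semicenter*.

We will prove **(1)** that among the rings $A\subset C\subset Q$ which are finitely generated $A$-modules there is a largest one, $\widetilde A$, and **(2)** that $\widetilde A$ is a maximal order. The main point is **(3)** that there is a weight-preserving isomorphism of algebras
$$\operatorname{Sy}\widetilde A\cong\operatorname{Sy}\mathbb C[\widetilde V].\tag{0.1}$$
In particular **(4)**
$$\operatorname{cent}\widetilde A\cong\mathbb C[\widetilde V]^G.\tag{0.2}$$
Both sides are computed on a single variety $Y$, the normalized closure of a family of polarizations with their characters. The functions on an affine bundle over $Y$ form $\mathbb C[\widetilde V]$, and the sections of a sheaf of twisted differential operators on $Y$ form $\widetilde A$.

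When $V$ is normal we establish **(a)** that $\mathbb C[V]$ has a flat formal quantization which is a quotient of the enveloping algebra and has center $\mathbb C[V]^G[[\hbar]]$. When $V$ is a normal cone we prove **(b)** that $A=\widetilde A$ and
$$\operatorname{gr}A=\mathbb C[V],\qquad \operatorname{Sy}A\cong\operatorname{Sy}\mathbb C[V].\tag{0.3}$$
When $V$ is the closure of any $B$-orbit in $\mathfrak n^*$ we show **(c)** that $\operatorname{cent}\widetilde A$ is the ring of a finitely generated monoid of weights, cut out by the boundary divisors of the orbit. Finally **(d)** we construct a nilpotent Lie algebra and a cone $V$ for which a central element of $A$ is not a regular function on $V$.

**Remark 0.1.** The case $V=\mathfrak g^*$ of (0.1) and (0.2) is due to Dixmier, Duflo, and Rentschler–Vergne ([D], [Du], [RV]). For general $V$, the earlier comparisons known to us are birational or topological. The center of $Q$ is $\mathbb C(V)^G$ ([BGR], [R]; see also [T] on prime quotients), and the Dixmier map is a homeomorphism [M]. Quantizations of subvarieties defined by suitable regular sequences or by Casimir functions are studied in [FLV] and [CR]. Statements (a) and (b) make no assumption on the equations of $V$.

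**Remark 0.2.** Some of the tools are classical. Induced modules were realized by differential operators in [C], and limits of polarizations are the standard means of proving continuity of the Dixmier map [CD]. Our sheaf is modelled on that of Beilinson–Bernstein [BeB]. The deduction of (b) from a proper birational moment map follows the argument of Borho–Brylinski [BB] for flag varieties. Maximal orders over primitive quotients in the semisimple case appear in [JS]. In our setting $Y$ is in general neither homogeneous nor complete. Lemma 1.3 and Theorem 2.3 are what overcome this.

**0.2.** Two questions are left open. We do not treat non-solvable Lie algebras. Also, for a normal $V$ which is not a cone, we do not decide whether $A=\widetilde A$.

## 1. The variety of polarizations

**1.1.** Choose ideals $0=\mathfrak g_0\subset\dots\subset\mathfrak g_n=\mathfrak g$ with $\dim\mathfrak g_i=i$. The group $G$ is connected, and in a rational $G$-module every $\mathfrak g$-stable subspace is $G$-stable. In particular $G$ preserves each $\mathfrak g_i$.

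For $f\in\mathfrak g^*$ put $\omega_f(x,x')=f([x,x'])$. Let $\mathfrak g_i(f)$ be the radical of $\omega_f$ on $\mathfrak g_i$, and put
$$\mathfrak p_i(f)=\sum_{j\le i}\mathfrak g_j(f),\qquad \mathfrak p(f)=\mathfrak p_n(f).\tag{1.1}$$
By Vergne's theorem [D, 1.12.10], $\mathfrak p_i(f)$ is a polarization of $\mathfrak g_i$ at $f$. That is, it is a subalgebra and a maximal isotropic subspace for $\omega_f$ on $\mathfrak g_i$. It follows that $\mathfrak p(f)\cap\mathfrak g_i=\mathfrak p_i(f)$. Clearly $\mathfrak p(gf)=g\,\mathfrak p(f)$ for $g\in G$.

The next lemma is the known Pukanszky property of these polarizations. We include a proof.

**Lemma 1.1.** *The affine space $f+\mathfrak p(f)^\perp$ lies in $Gf$, and $\mathfrak p$ is constant on it.*

**Proof.** Let $G_i\subset G$ be the connected Lie subgroup generated by $\exp\operatorname{ad}\mathfrak p_i(f)$. It acts on the affine space $E_i$ of those $f'\in\mathfrak g_i^*$ which agree with $f$ on $\mathfrak p_i(f)$. We show by induction that this action is transitive.

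Let $f'\in E_i$. By induction $f'$ agrees on $\mathfrak g_{i-1}$ with $gf$ for some $g\in G_{i-1}$. Since $[\mathfrak g_i,\mathfrak g_i]\subset\mathfrak g_{i-1}$, the forms $\omega_{f'}$ and $\omega_{gf}$ agree on $\mathfrak g_i$. Thus $\omega_{f'}$ and $\omega_f$ have the same rank there, so $\mathfrak p_i(f)$ is maximal isotropic for $\omega_{f'}$ too. The tangent space to $G_if'$ is then the whole annihilator of $\mathfrak p_i(f)$. Hence every orbit in $E_i$ is open, and there is only one.

Finally $\mathfrak p(gf)=g\,\mathfrak p(f)=\mathfrak p(f)$ for $g\in G_n$. QED

**1.2.** For a subalgebra $\mathfrak p$ with a character $\lambda$, let
$$M(\mathfrak p,\lambda)=U\Big/\sum_{x\in\mathfrak p}U(x-\lambda(x)).$$
If $\mathfrak p$ is a polarization at $f$, put
$$I(f)=\operatorname{Ann}M\big(\mathfrak p,\ f|_{\mathfrak p}+\tfrac12\operatorname{tr}\operatorname{ad}_{\mathfrak g/\mathfrak p}\big),\qquad I(V)=\bigcap_{f\in V}I(f).\tag{1.2}$$
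We use three known facts ([D, Ch. 6], [BGR], [CD], [M]).

- The ideal $I(f)$ does not depend on the polarization.
- The map $f\mapsto I(f)$ is continuous. Hence the intersection in (1.2) may be taken over any dense subset of $V$.
- Every prime ideal of $U$ is $I(V)$ for a unique irreducible closed $G$-stable $V$.

Fix such a $V$. Let $V^o\subset V$ be the dense open $G$-stable set on which $\omega_f$ has maximal rank on every $\mathfrak g_i$. On $V^o$ the dimensions of the $\mathfrak p_i(f)$ are constant, and $\mathfrak p$ is a morphism from $V^o$ to a Grassmannian $\mathrm{Gr}$ of $\mathfrak g$.

Let $\theta$ be half the sum of the weights of $\mathfrak g$ on those lines $\mathfrak g_i/\mathfrak g_{i-1}$ for which $\mathfrak p_i=\mathfrak p_{i-1}$ on $V^o$. Then $\theta$ is a character of $\mathfrak g$, and
$$\tfrac12\operatorname{tr}\operatorname{ad}_{\mathfrak g/\mathfrak p(f)}=\theta|_{\mathfrak p(f)}\qquad(f\in V^o).\tag{1.3}$$

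**1.3.** The pairs $(\mathfrak p,\chi)$ with $\mathfrak p\in\mathrm{Gr}$ and $\chi\in\mathfrak p^*$ form a vector bundle over $\mathrm{Gr}$. Let $Y_0$ be the closure in this bundle of
$$\{(\mathfrak p(f),f|_{\mathfrak p(f)})\mid f\in V^o\},$$
and let $Y$ be the normalization of $Y_0$. The action of $G$ lifts to $Y$. Each $y\in Y$ determines a pair $(\mathfrak p_y,\chi_y)$. Here $\mathfrak p_y$ is a subalgebra and $\chi_y$ is a character of it, since these are closed conditions. Put
$$X=\{(y,f)\in Y\times\mathfrak g^*\mid f|_{\mathfrak p_y}=\chi_y\},$$
with projections $\pi:X\to Y$ and $\mu:X\to\mathfrak g^*$. Since $\pi$ is a locally trivial bundle of affine spaces, $X$ is irreducible and normal.

**Proposition 1.2.** *The map $\mu$ is proper and birational onto $V$. One has*
$$\mathbb C[X]=\mathbb C[\widetilde V],\qquad \operatorname{Sy}\mathbb C[Y]=\operatorname{Sy}\mathbb C[\widetilde V].\tag{1.4}$$

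**Proof.** Let $X_0\subset\mathrm{Gr}\times\mathfrak g^*$ be the closed set of those $(\mathfrak p,f)$ with $(\mathfrak p,f|_{\mathfrak p})\in Y_0$. It is an affine bundle over $Y_0$, and $X$ is its normalization. Since $\mathrm{Gr}$ is complete, $\mu$ is proper.

By Lemma 1.1, the graph of $\mathfrak p$ over $V^o$ is the inverse image of a dense constructible subset of $Y_0$. So $X_0$ is the closure of this graph, and $\mu$ is birational onto $V$. Thus $\mathbb C[X]$ is finite over $\mathbb C[V]$ and integrally closed in $\mathbb C(V)$. This gives the first equality.

The zero set of a semi-invariant $\varphi\in\mathbb C[X]$ is $G$-stable. By Lemma 1.1, a general fiber of $\pi$ lies in one $G$-orbit. On such a fiber $\varphi$ is therefore identically zero or nowhere zero. The fiber is an affine space, so $\varphi$ is constant on it. Hence $\varphi\in\mathbb C[Y]$. QED

**1.4.** Write $x(a)$ for the action of $x\in\mathfrak g$ on a local function $a$ on $Y$. Let $\mathfrak g$ act on $\mathfrak g\otimes\mathcal O_Y$ by
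$$x\cdot(x'\otimes a)=[x,x']\otimes a+x'\otimes x(a).$$
A section $s=\sum x_j\otimes a_j$ defines a derivation $\partial_s(b)=\sum a_jx_j(b)$.

The spaces $\mathfrak p_y$ form a $G$-stable subbundle $\mathcal P\subset\mathfrak g\otimes\mathcal O_Y$. The characters $\chi_y$ define an equivariant $\mathcal O_Y$-linear map $\chi:\mathcal P\to\mathcal O_Y$. For a local section $s$ of $\mathcal P$ one has
$$x\cdot s\in\mathcal P,\qquad \chi(x\cdot s)=x(\chi(s)),\qquad \partial_s=0.\tag{1.5}$$
The last equality may be checked at a general point $y$. There it holds because $\exp\operatorname{ad}\mathfrak p_y$ fixes $(\mathfrak p_y,\chi_y)$.

Let $F=\mathbb C(Y)$ and let $\mathcal P_F\subset\mathfrak g\otimes F$ be the generic fiber of $\mathcal P$. For a subfield $\mathbb C\subset L\subset F$ put $\mathcal P_L=\mathcal P_F\cap(\mathfrak g\otimes L)$.

**Lemma 1.3.** *(i) If $s\in\mathfrak g\otimes F$ and $\partial_s=0$, then $s\in\mathcal P_F$.*

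*(ii) If $L$ is $\mathfrak g$-stable and $\chi(\mathcal P_L)\subset L$, then $L=F$.*

**Proof.** Let $L$ satisfy the hypothesis of (ii), as $F$ itself does. Put
$$\mathfrak k=\{s\in\mathfrak g\otimes L\mid\partial_sL=0\}.$$
Then $\mathfrak k\supset\mathcal P_L$. The condition $\partial_sL=0$ is a system of linear equations with coefficients in $L$. Its solutions in $\mathfrak g\otimes F$ therefore form the space $F\mathfrak k$. By (1.5),
$$\mathcal P_F\subset F\mathfrak k.\tag{1.6}$$

We claim that $\mathfrak k=\mathcal P_L$. If not, choose $s=\sum x_j\otimes a_j\in\mathfrak k\setminus\mathcal P_L$ lying in $\mathfrak g_i\otimes L$, with $i$ minimal. By (1.6) and minimality,
$$\mathcal P_F\cap(\mathfrak g_{i-1}\otimes F)\subset F\big(\mathfrak k\cap(\mathfrak g_{i-1}\otimes L)\big)\subset F\mathcal P_L.\tag{1.7}$$

Let $s'\in\mathcal P_L$. Since $\partial_s$ kills the coefficients of $s'$, the $F$-bilinear bracket satisfies
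$$[s,s']=\sum a_j\,(x_j\cdot s').$$
By (1.5) this lies in $\mathcal P_F$, and
$$\chi([s,s'])=\partial_s(\chi(s'))=0,$$
because $\chi(s')\in L$. By (1.7) the same conclusions hold for all $s'\in\mathcal P_F\cap(\mathfrak g_{i-1}\otimes F)$.

Now specialize at the point $y$ defined by a general $f\in V^o$. We find that $s(y)$ is $\omega_f$-orthogonal to $\mathfrak p(f)\cap\mathfrak g_{i-1}=\mathfrak p_{i-1}(f)$. For $j\ge i$ it is also orthogonal to $\mathfrak g_j(f)$, since $s(y)\in\mathfrak g_j$. By (1.1) it is orthogonal to all of $\mathfrak p(f)$, and so it lies in $\mathfrak p(f)$. Thus $s\in\mathcal P_F$, a contradiction. This proves the claim, and the case $L=F$ gives (i).

By the claim and (1.6), $\mathcal P_F=F\mathcal P_L$. Hence the reduced echelon basis of $\mathcal P_F$, relative to a basis of $\mathfrak g$, lies in $\mathcal P_L$. Its entries and the values of $\chi$ on it belong to $L$. These functions are the coordinates of the generic point of $Y_0$, so they generate $F$. QED

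## 2. A sheaf of operators on $Y$

**2.1.** We treat two cases together: $(R,t)=(\mathbb C,1)$ and $(R,t)=(\mathbb C[\hbar],\hbar)$. Let $U_t$ be the $R$-algebra generated by $\mathfrak g$ with relations $xx'-x'x=t[x,x']$. Thus $U_1=U$, and $U_\hbar$ is the Rees algebra of $U$.

Give $U_t\otimes\mathcal O_Y$ the smash product structure, in which $xa-ax=t\,x(a)$. For a local section $s=\sum x_j\otimes a_j$ of $\mathcal P$ put
$$\hat s=\sum x_ja_j-\chi(s).$$
By (1.5), for $b\in\mathcal O_Y$ and $x\in\mathfrak g$,
$$b\hat s=\hat sb=\widehat{bs},\qquad x\hat s-\hat sx=t\,\widehat{x\cdot s}.\tag{2.1}$$
So the elements $u\hat s$, with $u\in U_t$, span a two-sided ideal. Let $\mathcal D_t$ be the quotient sheaf of algebras. Under right multiplication it is a quasi-coherent $G$-equivariant $\mathcal O_Y$-module. We filter it by *order*, giving $\mathfrak g$ order one and $R\otimes\mathcal O_Y$ order zero. Put
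$$\widetilde A_t=\Gamma(Y,\mathcal D_t),\qquad \mathcal D=\mathcal D_1,\qquad\widetilde A=\widetilde A_1.$$

**Proposition 2.1.** *Suppose $x_1,\dots,x_d\in\mathfrak g$ give a basis of $\mathfrak g/\mathfrak p_y$ for all $y$ in an affine open set $W\subset Y$. Then the ordered monomials $x^m$ form a basis of $\mathcal D_t(W)$ as a right $R\otimes\mathcal O(W)$-module, and $\operatorname{gr}\mathcal D_t(W)$ is the polynomial ring over $R\otimes\mathcal O(W)$ in $x_1,\dots,x_d$.*

*Furthermore, the fiber of $\mathcal D$ at $y$ is $M(\mathfrak p_y,\chi_y)$, and*
$$\mathcal D_\hbar/\hbar\mathcal D_\hbar=\pi_*\mathcal O_X.\tag{2.2}$$

**Proof.** The symbol of $\hat s$ is $s$. Thus $\operatorname{gr}\mathcal D_t(W)$ is a quotient of the stated polynomial ring, and the monomials span.

The fiber of $\mathcal D_t$ at $y$ is $U_t/\sum_{x\in\mathfrak p_y}U_t(x-\chi_y(x))$. By the Poincaré–Birkhoff–Witt theorem the monomials are an $R$-basis of this fiber. The coefficients of a relation among the monomials therefore vanish at every point of $W$, and so are zero.

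Setting $\hbar=0$ in the definition gives (2.2). QED

Since $\theta$ is a character, there is a homomorphism
$$j_t:U_t\to\widetilde A_t,\qquad j_t(x)=x+t\,\theta(x).$$
Its image is the $R$-subalgebra generated by $\mathfrak g$.

**Proposition 2.2.** *The kernel of $j_1$ is $I(V)$. Thus $A\subset\widetilde A$.*

**Proof.** Let $y$ lie over the point of $Y_0$ defined by $f\in V^o$. By (1.3), the fiber of $\mathcal D$ at $y$, viewed as a $U$-module through $j_1$, has annihilator $I(f)$.

If $j_1(u)=0$, then $u\in I(f)$ for all $f\in V^o$, so $u\in I(V)$. Conversely, if $u\in I(V)$, the section $j_1(u)$ vanishes in a dense set of fibers. It is then zero by Proposition 2.1. QED

**2.2.** Although $Y$ need not be complete, it is affine over a projective variety. The relations $\hat s=0$ let the coordinates along the fibers be absorbed into $U_t$.

**Theorem 2.3.** *The algebra $\widetilde A_t$ is finitely generated both as a left and as a right $U_t$-module.*

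**Proof.** The twist by $\theta$ is an automorphism of $U_t$ and may be ignored. Let $Z\subset\mathrm{Gr}$ be the closure of the image of $Y$. Then $Z$ is projective and $\kappa:Y\to Z$ is affine. The quasi-coherent sheaf $\kappa_*\mathcal D_t$ is a module over the tensor product of rings $U_t\otimes\mathcal O_Z$, with $U_t$ acting on the left and $\mathcal O_Z$ on the right. We first show that it is locally finitely generated.

Let $W\subset Z$ be an affine open set on which the tautological bundle has a basis $s_1,\dots,s_k$. Since $Y$ is finite over $Y_0$, the ring $\mathcal O(\kappa^{-1}W)$ has finitely many generators $b_i$ as a module over
$$\mathcal O(W)[\chi(s_1),\dots,\chi(s_k)].$$
Put $\mathcal N=\sum_iU_t\,b_i\,\mathcal O(W)$. Write $s_l=\sum x_j\otimes a_j$ with $a_j\in\mathcal O(W)$. The relation $\hat s_lb_i=0$ reads
$$b_i\,\chi(s_l)=\sum_jx_j\,b_i\,a_j.\tag{2.3}$$
Hence $\mathcal N$ is stable under right multiplication by each $\chi(s_l)$. It therefore contains $U_t\,\mathcal O(\kappa^{-1}W)=\mathcal D_t(\kappa^{-1}W)$, as required.

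Serre's argument now applies. Let $\mathcal M$ be any quasi-coherent, locally finitely generated $U_t\otimes\mathcal O_Z$-module. For large $m$, local generators extend to global sections of $\mathcal M(m)$. Thus $\mathcal M$ is a quotient of a finite sum of copies of $U_t\otimes\mathcal O_Z(-m)$. The kernel is again locally finitely generated, because the rings $U_t\otimes\mathcal O(W)$ are noetherian. Moreover
$$H^i(Z,U_t\otimes\mathcal O_Z(-m))=U_t\otimes H^i(Z,\mathcal O_Z(-m))$$
is finitely generated over $U_t$. Descending induction on $i$ shows that every $H^i(Z,\mathcal M)$ is finitely generated. Taking $i=0$ and $\mathcal M=\kappa_*\mathcal D_t$ proves the assertion on the left.

The action of $G$ on $\widetilde A_t$ is rational. So $\widetilde A_t=U_tE$ for some finite-dimensional $\mathfrak g$-stable subspace $E$. Since $xe-ex=t\,x\cdot e$ for $e\in E$, one has $U_tE=EU_t$. QED

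## 3. The normalization of $A$ and its semicenter

**3.1.** Let $D$ be the stalk of $\mathcal D$ at the generic point of $Y$. By Proposition 2.1, $\operatorname{gr}D=F[x_1,\dots,x_d]$. So $D$ is a noetherian domain, and $Q=\operatorname{Fract}A$ embeds in $\operatorname{Fract}D$.

**Proposition 3.1.** *One has $Q=\operatorname{Fract}D$. In particular $\widetilde A\subset Q$.*

**Proof.** Let $L=F\cap Q$. This field is $\mathfrak g$-stable, since $x(b)=xb-bx$. If $s=\sum x_j\otimes a_j\in\mathcal P_L$, then $\chi(s)=\sum x_ja_j$ in $D$, so $\chi(s)\in L$. Lemma 1.3(ii) gives $F\subset Q$. But $D$ is generated by $F$ and $\mathfrak g$. QED

**Proposition 3.2.** *Every semi-invariant of $D$ lies in $F$. Consequently $\operatorname{Sy}\widetilde A=\operatorname{Sy}\mathbb C[Y]$.*

**Proof.** Let $0\ne u\in D$ satisfy $xu-ux=\nu(x)u$ for all $x\in\mathfrak g$. Let $L$ be the subfield of elements of $F$ commuting with $u$. Applying $\operatorname{ad}x$ to the equation $bu=ub$ shows that $L$ is $\mathfrak g$-stable.

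Let $s=\sum x_j\otimes a_j\in\mathcal P_L$ and put $b=\chi(s)=\sum x_ja_j$. Then
$$bu-ub=u\sum\nu(x_j)a_j.$$
Since $b\in F$, the left side has smaller order than $u$. The right side is zero or has the same order as $u$. So both vanish, and $b\in L$. By Lemma 1.3(ii), $u$ commutes with all of $F$.

Suppose $u$ has order $m>0$ and symbol $\sigma$. The term of order $m-1$ in $ub-bu$ gives
$$\sum_{i=1}^d\frac{\partial\sigma}{\partial x_i}\,x_i(b)=0\qquad(b\in F).$$
By Lemma 1.3(i), the derivations $x_1,\dots,x_d$ of $F$ are linearly independent over $F$. Hence all partial derivatives of $\sigma$ vanish, which is impossible. So $u\in F$.

Finally $\widetilde A\cap F=\mathbb C[Y]$ by Proposition 2.1. QED

**3.2.** The normality of $Y$ enters through the following lemma.

**Lemma 3.3.** *Let $u\in Q$ and let $c\in\widetilde A$ be a nonzero semi-invariant. If $u^mc\in\widetilde A$ for all $m\ge1$, or if $cu^m\in\widetilde A$ for all $m\ge 1$, then $u\in\widetilde A$.*

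**Proof.** By Proposition 3.2, $c\in\mathbb C[Y]$. So $u\in D$, and $u$ is a section of $\mathcal D$ away from the zeros of $c$.

Let $E$ be a prime divisor on which $c$ vanishes. Let $\mathcal O_E$ be its local ring, with uniformizer $\varpi$, and let $\mathcal D_E$ be the corresponding stalk. Since $x(c)/c$ is constant, $x(\varpi)/\varpi\in\mathcal O_E$ for all $x\in\mathfrak g$. It follows that $\varpi\mathcal D_E=\mathcal D_E\varpi$.

By Proposition 2.1, the associated graded ring of $\mathcal D_E/\mathcal D_E\varpi$ is a polynomial ring over the residue field. So this quotient is a domain. Therefore the function
$$v\Big(\sum x^ma_m\Big)=\min_m\operatorname{ord}_E(a_m)$$
on $D$ satisfies $v(u'u'')=v(u')+v(u'')$.

The hypothesis gives $m\,v(u)+v(c)\ge0$ for all $m$, and so $v(u)\ge0$. Thus the coefficients of $u$ in any local basis of Proposition 2.1 have no poles in codimension one. Since $Y$ is normal, they are regular. QED

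**Theorem 3.4.** *Let $\mathfrak g$ be solvable and let $A=U/I(V)$ be any prime quotient of $U$.*

*(i) The ring $\widetilde A$ lies between $A$ and $Q$, and is a finitely generated $A$-module on both sides. It contains every ring between $A$ and $Q$ which is a finitely generated $A$-module on either side.*

*(ii) The ring $\widetilde A$ is a maximal order.*

*(iii) There is a weight-preserving algebra isomorphism $\operatorname{Sy}\widetilde A\cong\operatorname{Sy}\mathbb C[\widetilde V]$. It restricts to an isomorphism $\operatorname{cent}\widetilde A\cong\mathbb C[\widetilde V]^G$.*

*(iv) If $z\in\operatorname{cent}A$ corresponds to the function $\varphi$, then $z\equiv\varphi(f)$ modulo $I(f)$ for general $f\in V$.*

**Proof.** The first sentence of (i) follows from Proposition 2.2, Theorem 2.3 and Proposition 3.1.

Let $A\subset C\subset Q$ be a ring which is finitely generated as a left $A$-module. Taking a common denominator shows that the two-sided ideal
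$$\{a\in A\mid Ca\subset A\}\tag{3.1}$$
is nonzero. The action of $\mathfrak g$ on it is locally finite, so by Lie's theorem it contains a nonzero semi-invariant $c$. For $u\in C$ one has $u^mc\in A$ for all $m$. Lemma 3.3 gives $u\in\widetilde A$. The argument on the other side is the same. This proves (i).

The ring $\widetilde A$ is a noetherian domain. By [MR, 5.1.4], it is a maximal order provided that, for each nonzero ideal $\mathfrak a$, any $u\in Q$ with $u\mathfrak a\subset\mathfrak a$ or $\mathfrak au\subset\mathfrak a$ belongs to $\widetilde A$. This follows from Lemma 3.3, applied to a nonzero semi-invariant in $\mathfrak a$. This proves (ii).

The first isomorphism in (iii) is given by Propositions 1.2 and 3.2. Since $\widetilde A\subset Q$, an element of $\widetilde A$ is central exactly when it commutes with $\mathfrak g$. So the center is the part of weight zero.

Finally, a central element, viewed as a function $\varphi$ on $Y$, acts on the fiber of $\mathcal D$ at $y$ by the scalar $\varphi(y)$. This gives (iv). QED

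**Remark 3.5.** By (i), the ring $\widetilde A$ does not depend on the flag of ideals. Taking $C=\widetilde A$ in (3.1) shows that $\operatorname{Sy}A$ contains a nonzero ideal of $\operatorname{Sy}\mathbb C[\widetilde V]$. The conductor of $\widetilde V\to V$ shows the same for $\operatorname{Sy}\mathbb C[V]$. We will see in §5 that these two subalgebras can differ.

## 4. Normal subvarieties and the orbits of a Borel subgroup

**4.1.** Let $J(V)\subset S(\mathfrak g)$ be the ideal of $V$.

**Theorem 4.1.** *Assume that $V$ is normal, and let $\widehat A$ be the $\hbar$-adic completion of $\widetilde A_\hbar$. Then $\widehat A$ is flat over $\mathbb C[[\hbar]]$ and is a quotient of the completion of $U_\hbar$. One has $\widehat A/\hbar\widehat A=\mathbb C[V]$ as Poisson algebras, and*
$$\operatorname{cent}\widehat A=\mathbb C[V]^G[[\hbar]].$$

**Proof.** By Proposition 2.1, $\mathcal D_\hbar$ has no $\hbar$-torsion. Taking sections in (2.2) gives an injection
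$$\widetilde A_\hbar/\hbar\widetilde A_\hbar\to\mathbb C[X]=\mathbb C[V].$$
Its composite with $j_\hbar$ is the restriction map $S(\mathfrak g)\to\mathbb C[V]$, which is onto. Therefore
$$\widetilde A_\hbar/\hbar\widetilde A_\hbar=\mathbb C[V],\qquad \widetilde A_\hbar=j_\hbar(U_\hbar)+\hbar\widetilde A_\hbar.\tag{4.1}$$
Passing to completions gives everything except the statement about the center.

By (1.4), $\mathbb C[V]^G=\mathbb C[Y]^G$. This is a central subalgebra of $\widetilde A_\hbar$, since it commutes with $\mathfrak g$ and with $\mathcal O_Y$. Conversely, a central element of $\widehat A$ reduces modulo $\hbar$ to an invariant. Subtracting that invariant and dividing by $\hbar$ gives another central element. Repeating this expands the given element as a series in $\mathbb C[V]^G[[\hbar]]$. QED

**Theorem 4.2.** *Assume that $V$ is a normal cone. Then $A=\widetilde A$ and $\operatorname{gr}I(V)=J(V)$. In particular $A$ is a maximal order, and*
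$$\operatorname{Sy}A\cong\operatorname{Sy}\mathbb C[V],\qquad\operatorname{cent}A\cong\mathbb C[V]^G.$$

**Proof.** Scaling $f$ does not change $\mathfrak p(f)$. So $\mathbb C^\times$ acts on $Y$ over $Z$ by scaling $\chi$, and this action commutes with $G$. It grades $\kappa_*\mathcal O_Y$. The degrees are nonnegative, since locally this ring is integral over a nonnegatively graded ring.

Give $\mathfrak g$ and $\hbar$ degree one. The defining relations of $\kappa_*\mathcal D_\hbar$ are then homogeneous. Thus $\widetilde A_\hbar$ is nonnegatively graded and $j_\hbar$ preserves degrees. By (4.1) and induction on the degree, $j_\hbar$ is onto.

The sheaf $\kappa_*\mathcal D=\kappa_*\mathcal D_\hbar/(\hbar-1)$ is the direct limit of the homogeneous components of $\kappa_*\mathcal D_\hbar$ under multiplication by $\hbar$. Global sections on $Z$ commute with direct limits. Hence $\widetilde A$ is the increasing union of the spaces $(\widetilde A_\hbar)_m$.

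Since $j_\hbar$ is onto, $(\widetilde A_\hbar)_m$ is the image of the $m$-th term of the standard filtration of $U$. So $\widetilde A=A$, and $\widetilde A_\hbar$ is the Rees algebra of $A$. Then $\operatorname{gr}A=\mathbb C[V]$ by (4.1). The remaining assertions follow from Theorem 3.4. QED

**4.2.** Now let $\mathfrak g=\mathfrak n$ and $B=HN$ be as in §0.1. Let $\Omega\subset\mathfrak n^*$ be any $B$-orbit and let $V$ be its closure. Let $\Lambda$ be the lattice of weights of $B$-eigenfunctions on $\Omega$. For $\lambda\in\Lambda$, let $\xi_\lambda$ be the eigenfunction of weight $\lambda$ taking the value $1$ at a fixed point of $\Omega$. Let $E_1,\dots,E_r$ be the prime divisors of $\widetilde V$ lying outside $\Omega$, and put
$$\Lambda_+=\{\lambda\in\Lambda\mid\operatorname{ord}_{E_i}\xi_\lambda\ge0\text{ for all }i\}.$$

**Theorem 4.3.** *(i) The center of $\widetilde A$ is the finitely generated algebra $\bigoplus_{\lambda\in\Lambda_+}\mathbb C\,\xi_\lambda$.*

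*(ii) Every $H$-weight of $\operatorname{cent}A$ has multiplicity one. The set of these weights lies in $\Lambda_+$ and contains a translate of $\Lambda_+$. It equals $\Lambda_+$ if $V$ is a normal cone.*

*(iii) If $\mathbb C[\widetilde V]$ is factorial, then $\operatorname{cent}\widetilde A$ is the polynomial ring in those $\xi_\lambda$ which are prime.*

**Proof.** Choose the flag of ideals to be $B$-stable. Here $\theta=0$, and all our constructions are $B$-equivariant. By Theorem 3.4, $\operatorname{cent}\widetilde A=\mathbb C[\widetilde V]^N$ as algebras with $H$-action. This ring is spanned by $B$-eigenfunctions, and $\xi_\lambda$ is regular on $\widetilde V$ exactly when $\lambda\in\Lambda_+$. The monoid $\Lambda_+$ is finitely generated by Gordan's lemma. This proves (i).

For $C=\widetilde A$ the ideal (3.1) is $B$-stable, so it contains some $\xi_{\lambda_0}$. Then $\xi_{\lambda+\lambda_0}\in A$ for all $\lambda\in\Lambda_+$. Together with (i) and Theorem 4.2, this proves (ii).

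For (iii) we argue as in [K]. A one-parameter subgroup of $H$ grades $\mathbb C[\widetilde V]$ nonnegatively, with degree zero part $\mathbb C$. So all units are constants. Since $B$ is connected, the prime factors of an eigenfunction are eigenfunctions. Thus the prime $\xi_\lambda$ generate the center. Distinct monomials in them are not proportional, so they have distinct weights and are linearly independent. QED

**Remark 4.4.** For the open orbit, $V=\mathfrak n^*$ is a factorial cone and $A=U(\mathfrak n)$. By [K], $\Lambda$ is then the lattice generated by the cascade. Theorem 4.3 becomes the Joseph–Kostant description of $\operatorname{cent}U(\mathfrak n)$.

## 5. The necessity of normalization

**5.1.** It is well known that symmetrization need not carry the ideal of an orbit into the corresponding primitive ideal. We use one instance of this to build a central element which is not a regular function.

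In this section $x,y$ are coordinates on $\mathbb C^2$ and $z$ is a central variable. Let $\mathfrak m_0$ be the Lie algebra of operators with basis
$$\partial_x,\quad x\partial_y,\quad zxy,\quad \partial_y,\quad zy,\quad zx^2,\quad zx,\quad z.$$
It is graded, with degrees $1,1,1,2,2,2,3,4$, and so is nilpotent. It is generated by its first three basis elements. For $a\in\mathfrak m_0$, let $\sigma(a)$ be the function obtained by replacing $\partial_x,\partial_y$ with commuting variables $p,q$.

Fix $z=\zeta\neq0$. Then $\sigma$ defines the moment map of a transitive action on $\mathbb C^4$. Its image is a coadjoint orbit $O_\zeta\subset\mathfrak m_0^*$. Let $f_\zeta$ be the image of the origin.

The basis elements other than $\partial_x,\partial_y$ span a polarization at $f_\zeta$. The induced module is the module over the Weyl algebra generated by the delta function at the origin. Since the Weyl algebra is simple, $I(f_\zeta)$ is the kernel of the map from $U(\mathfrak m_0)$ to the Weyl algebra given by $z=\zeta$.

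Write $\operatorname{sym}(a,b,c)$ for the average of the six ordered products. A direct computation gives
$$\begin{aligned}
\operatorname{sym}(\partial_x,\partial_y,xy)&=xy\partial_x\partial_y+\tfrac12(x\partial_x+y\partial_y)+\tfrac13,\\
\operatorname{sym}(\partial_x,x\partial_y,y)&=xy\partial_x\partial_y+\tfrac12(x\partial_x+y\partial_y)+\tfrac16.
\end{aligned}$$
In any associative algebra,
$$24\operatorname{sym}(a,b,c)=\sum_{\epsilon,\eta=\pm1}\epsilon\eta\,(a+\epsilon b+\eta c)^3.$$
Let $a_1,\dots,a_8$ be the elements $\partial_x\pm\partial_y\pm zxy$ and $\partial_x\pm x\partial_y\pm zy$. The formulas above give signs $e_i$ such that
$$\sum e_ia_i^3=4z,\qquad\sum e_i\,\sigma(a_i)^3=0.\tag{5.1}$$
The $a_i$ generate $\mathfrak m_0$. Every $\sigma(a_i)$ vanishes at $x=y=p=q=0$.

**5.2.** Introduce invertible central variables $t_1,\dots,t_8,\tau$. Let $\mathfrak m$ be the complex Lie algebra generated by
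$$u_i=t_ia_i,\qquad w_i=\tau t_i^{-2}a_i\qquad(1\le i\le8).$$
It is finitely generated and nilpotent, hence finite-dimensional. Each specialization of $(t,\tau)$ in $(\mathbb C^\times)^9$ gives a surjection $\mathfrak m\to\mathfrak m_0$.

Let $V\subset\mathfrak m^*$ be the closure of the union of the pullbacks of all the $O_\zeta$ under all these surjections. Then $V$ is invariant. It is irreducible, being the closure of an image of $\mathbb C^4\times(\mathbb C^\times)^{10}$. Scaling $z,p,q$ together shows that it is a cone.

**Theorem 5.1.** *The algebra $A=U(\mathfrak m)/I(V)$ has a central element whose associated function, in the sense of Theorem 3.4(iv), is not regular on $V$. Furthermore $\operatorname{gr}I(V)\ne J(V)$.*

**Proof.** The Dixmier ideal of a pulled-back form is the inverse image of the Dixmier ideal of that form. So, by §1.2, $A$ is the algebra of operators generated by the $u_i$ and $w_i$. Likewise $\mathbb C[V]$ is the algebra of functions generated by $\sigma(\mathfrak m)$. By (5.1),
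$$\sum e_i\,u_i^2w_i=4\tau z\quad\text{in }A.\tag{5.2}$$
This element is central, and its associated function is $4\tau z$.

Grade everything by monomials in $t_1,\dots,t_8,\tau$. A product of iterated brackets of the generators has degree $\tau$ only if the generators involved are exactly $u_i,u_i,w_i$ for a single $i$. These commute with one another. Hence the component of degree $\tau$, in $S(\mathfrak m)$ and in $U(\mathfrak m)$, has as a basis the eight elements $u_i^2w_i$.

The component of degree $\tau$ in $\mathbb C[V]$ is therefore spanned by the functions $\tau\,\sigma(a_i)^3$. All of these vanish at $x=y=p=q=0$, whereas $\tau z$ does not. So $\tau z\notin\mathbb C[V]$.

By (5.1), the polynomial $\sum e_iu_i^2w_i$ lies in $J(V)$. Suppose it lay in $\operatorname{gr}I(V)$. Since $I(V)$ is homogeneous for our grading, the polynomial would be the symbol of an element of $I(V)$ of degree $\tau$. The only element of $U(\mathfrak m)$ of that degree with that symbol is $\sum e_iu_i^2w_i$. By (5.2) it does not lie in $I(V)$, a contradiction. QED
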